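\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Semiorthogonal decompositions of noncommutative planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every semiorthogonal decomposition of the derived category of a
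noncommutative projective plane comes from a mutation of the Beilinson
collection. In particular, no such plane carries a phantom, as conjectured by
Murai.
\end{abstract}

\section{Introduction}

\subsection{}

There are many ways to construct semiorthogonal decompositions of a derived
category, and very few ways to show that all of them have been found. One
obstacle is the existence of \emph{phantoms}, that is, of nonzero admissible
subcategories with zero Grothendieck group. These were first found on surfaces
of general type and their products \cite{BBKS,GO}. Krah \cite{Krah} then found
one on the blowup of $\bP^2$ in ten points, and Liu and Shen \cite{LS} found one
among complexes of representations of the quiver
\begin{equation}
\bullet \xrightarrow{\,\,a\text{ arrows}\,\,} \bullet
\xrightarrow{\,\,b\text{ arrows}\,\,} \bullet
\label{quiver}
\end{equation}
with $a=4$, $b=5$ and seven quadratic relations. Thus, even an algebra of
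global dimension two with three simple modules may have a phantom.

In the opposite direction, Pirozhkov \cite{Pir} classified the admissible
subcategories of $\bP^2$ and showed that del Pezzo surfaces have no phantoms.
The second statement was extended to all surfaces with a smooth anticanonical
curve in \cite{BK,MXY}.

\subsection{}

The plane itself is described by the quiver \eqref{quiver} with $a=b=3$ and
three relations. Deforming the relations leads to the \emph{noncommutative
planes} of \cite{AS,ATV1,BP}, of which the planes attached to Sklyanin algebras
are the best known. Murai \cite{Murai} proved that a very general
noncommutative plane has no phantoms, and conjectured that none of them does.

In this paper we prove the conjecture, and we also find all admissible
subcategories. The answer, stated in Theorem~\ref{t1} below, is the same for
every noncommutative plane over an algebraically closed field of any
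characteristic: each admissible subcategory is generated by part of a mutation
of the collection $\cO,\cO(1),\cO(2)$. As far as we know, this classification
is new even for the very general plane.

\subsection{}

From \cite{Pir} we take the idea of decomposing the structure sheaf of a point
and restricting the pieces to an anticanonical curve. In \cite{Pir,BK,MXY} this
is combined with Addington's spherical twist \cite{Add} and with the
classification of spherical objects on a smooth curve of genus one. The
commutative plane has plenty of smooth cubics to choose from. A noncommutative
plane comes with one particular cubic $E$, which may be singular, reducible, or
a triple line, and so a different argument is needed.

\subsection{}

Our argument uses no classification of objects on $E$. It has three steps.

In homological dimension two, semiorthogonality of two complexes forces
$\Ext^1$ to vanish between all their cohomology sheaves. For the two pieces of
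a point, these sheaves differ by a single Hecke modification. It follows that
they are reflexive up to a $0$-dimensional error.

In commutative geometry, the error would then disappear at once from one of the
two pieces. Here the Serre functor moves the points of $E$, and the error can
spread along an orbit, see Section~\ref{s_example}. The second step rules this
out by comparing all points of a generic orbit with each other.

In the third step, we lift an idempotent from $E$ to the plane and conclude
that one of the two pieces is a sheaf, up to a shift.

\subsection{}

We also need the theory of exceptional sheaves on noncommutative planes. It is
set out in Section~\ref{s_exc}, where the arguments are those of
\cite{DLP,GR,KO,Mukai}, adapted to our setting.

The numerical properties of the plane enter at several places. We make no claim
about noncommutative quadrics or blowups, nor about the conjecture of
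\cite{BK} on commutative surfaces with an arbitrary anticanonical divisor.

\section{Noncommutative planes and their points}

\subsection{}

Let $k$ be an algebraically closed field and let $R$ be a $3$-dimensional
quadratic Artin--Schelter regular algebra over $k$. Thus $R$ is a connected
graded algebra with three generators of degree one, it has global dimension $3$
and Hilbert series $(1-t)^{-3}$, and $\Ext^*_R(k,R)$ is $1$-dimensional. Such an
algebra is a noetherian domain \cite{ATV1,ATV2}.

A \emph{sheaf} will mean an object of the category $\qgr R$ of finitely
generated graded right modules modulo finite-dimensional ones. We write
$\cO(n)$ for the image of $R(n)$ and set
$$
\cD = D^b(\qgr R)\,, \quad \Hom^i(X,Y)=\Hom(X,Y[i])\,.
$$
The following facts are standard, see \cite{AZ,BP,NvdB}. The spaces $\Hom^i$
are finite-dimensional and satisfy Serre duality
\begin{equation}
\Hom^i(X,Y)^* \cong \Hom^{2-i}(Y,\tau X)\,,
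\label{serre}
\end{equation}
where $\tau$ is the tensor product with a bimodule that is isomorphic to
$R(-3)$ on either side. In particular, $\Ext^i$ vanishes on sheaves for $i>2$.
The sheaves $\cO,\cO(1),\cO(2)$ form a full strong exceptional collection, and
$[\cO(n)]\mapsto[\cO_{\bP^2}(n)]$ identifies $K_0(\cD)$ and its Euler form
$\chi$ with those of $\bP^2$.

\subsection{}

We call an exceptional collection a \emph{standard triple} if it is obtained
from $\cO,\cO(1),\cO(2)$ by mutations and shifts. In a semiorthogonal
decomposition $\langle\cA,\cB\rangle$, our convention is that
$\Hom^*(\cB,\cA)=0$.

\begin{Theorem}\label{t1}
Every semiorthogonal decomposition of $\cD$ into nonzero subcategories is
obtained by grouping consecutive terms of a standard triple. In particular,
every admissible subcategory of $\cD$ is generated by an exceptional
collection, and $\cD$ contains no phantoms.
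\end{Theorem}

The proof will be completed in Section~\ref{s_end}. In the rest of the present
section we collect what we need to know about sheaves.

\subsection{}

The rank $r$, the degree $d$ and, for $r\ne0$, the slope $\mu=d/r$ and the
discriminant $\Delta=\mu^2/2-\mathrm{ch}_2/r$ of a sheaf are read off from its
class in $K_0(\bP^2)$. If $M$ and $N$ have invariants $r,d,\mu,\Delta$ and
$r',d',\mu',\Delta'$, the Riemann--Roch formula gives
\begin{align}
\chi(M,N) &= rr'\big(P(\mu'-\mu)-\Delta-\Delta'\big)\,, && rr'\ne0\,,
\label{RR}\\
\chi(M,N) &= -dd'\,, && r=r'=0\,,
\label{RR0}\\
\chi(M,N)&-\chi(N,M) = 3(rd'-r'd)\,,
\label{RRa}
\end{align}
where $P(x)=(x+1)(x+2)/2$.

The dimension of a sheaf $M$ is the degree of its Hilbert polynomial $h_M$. A
sheaf of rank zero is called \emph{torsion}. It has $d\ge0$, with equality if
and only if it is $0$-dimensional. We denote by $M^t$ the largest torsion
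subsheaf of $M$ and set $M^f=M/M^t$. A nonzero $0$-dimensional sheaf $Z$ has
finite length and its class is a positive multiple of the class of a point.
Hence $\chi(M,Z)$ is a positive multiple of $\rk M$.

A torsion-free sheaf $V$ is \emph{reflexive} if $\Ext^1(Z,V)=0$ for all
$0$-dimensional $Z$. By \eqref{serre}, we then have
\begin{equation}
\Ext^i(Z,V)=0 \text{ for } i\ne2\,, \qquad \Ext^i(V,Z)=0 \text{ for } i\ne0\,.
\label{refl}
\end{equation}
Every torsion-free sheaf is contained in a reflexive one with a
$0$-dimensional quotient. One takes the double dual of the corresponding
module, see \cite[\S4]{ATV2} and \cite{NvdB}. The functor $\tau$ preserves
dimension and reflexivity, and lowers slopes by $3$.

\subsection{}

By \cite{ATV1,AV}, there are two possibilities. Either $\qgr R\cong\Coh\bP^2$,
or $R$ has a normal element $g$ of degree $3$ such that
$$
\qgr R/(g) \cong \Coh E\,,
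$$
where $E$ is a cubic divisor in $\bP^2$ and the sheaves $L_n=\cO(n)/\cO(n)g$
are line bundles on $E$. In the first case we replace $R$ by the polynomial
ring and let $g$ be any nonzero cubic form, so that the second description
always applies. Sheaves on $E$ will be identified with sheaves killed by $g$.
In particular, each $p\in E$ gives a simple sheaf $\cO_p$ with Hilbert
polynomial $1$.

The cubic $E$ is anticanonical in the following sense. This is well known, but
we include a proof because $g$ need not be central.

\begin{Lemma}\label{l_antican}
The functor $\tau$ is isomorphic to $\rho=-\otimes_R gR$.
\end{Lemma}

\begin{proof}
The two functors differ by the twist by a graded automorphism of $R$. If this
automorphism is a scalar on $R_1$, the twist is isomorphic to the identity.
Identifying $\rho\cO(n)$ with $\tau\cO(n)$, we must therefore show that
$\rho(a)=c\,\tau(a)$ for all $a\in\Hom(\cO,\cO(1))$ and some constant $c$.

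For $m,n\in\{0,1\}$, the sequence $0\to\rho\cO(n)\to\cO(n)\to L_n\to0$ gives
$$
\Ext^1_E(L_m,L_n)\cong\Ext^1(\cO(m),L_n)\cong\Ext^2(\cO(m),\rho\cO(n))\,.
$$
Since $\omega_E$ is trivial, Serre duality on $E$ yields isomorphisms
$t_n:\Ext^2(\cO(n),\rho\cO(n))\to k$ such that
$$
t_0(\xi\circ a)=t_1(\rho(a)\circ\xi)\,, \quad \xi\in\Ext^2(\cO(1),\rho\cO)\,.
$$
The traces that define \eqref{serre} are nonzero multiples of $t_0$ and $t_1$,
and they satisfy the same identity with $\tau$ in place of $\rho$. As the
pairing \eqref{serre} is nondegenerate, the claim follows.
\end{proof}

\subsection{}\label{s_gamma}

Multiplication now gives a natural transformation
$$
\gamma_X:\tau X\to X\,, \quad X\in\cD\,.
$$
For a sheaf $M$, the image of $\gamma_M$ is $Mg$, and its kernel and cokernel
are sheaves on $E$. If $M\ne0$ is torsion-free then $\gamma_M$ is injective,
and it is not surjective because it changes the degree. Since $\gamma$ vanishes
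on $\tau^{-1}\cO_p$, naturality implies
\begin{equation}
\gamma_X\circ w=0 \quad \text{for every } w:\cO_p\to\tau X\,.
\label{gw}
\end{equation}

We note that every nonzero sheaf $M$ has a simple $0$-dimensional quotient. If
$M/Mg\ne0$, we may take a point of $E$. Otherwise $h_M(n-3)\ge h_M(n)$ for
large $n$, and $M$ is itself $0$-dimensional.

\subsection{}

The functor $\tau$ preserves $\Coh E$, so it permutes the points of $E$. We
write $\tau\cO_p=\cO_{\tau p}$.

\begin{Lemma}\label{l_comp}
Each irreducible component $C$ of $E$ is preserved by $\tau$.
\end{Lemma}

\begin{proof}
For a component $C'$, let $\ell$ denote the length at its generic point. By the
snake lemma, the function
$$
M\mapsto\ell(M/Mg)-\ell(\Ker\gamma_M)
$$
is additive. It takes the same value on all $\cO(n)$, and is therefore
proportional to the rank. For $M=\cO_C$ this gives
$\ell(\tau\cO_C)=\ell(\cO_C)$. As $\tau\cO_C$ has no $0$-dimensional
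subsheaves, its support is $C$. It remains to note that $\cO_{\tau p}$ is a
quotient of $\tau\cO_C$ for $p\in C$.
\end{proof}

\subsection{}\label{s_example}

Let $S$ and $S'$ be simple $0$-dimensional sheaves. Since $\chi(S,S')=0$, the
group $\Ext^1(S,S')$ can be nonzero only if $\Hom(S,S')$ or $\Ext^2(S,S')$ is,
that is, only if $S'\cong S$ or $S'\cong\tau S$. Consequently, every
$0$-dimensional sheaf is canonically a direct sum of \emph{blocks} indexed by
the $\tau$-orbits of simple sheaves.

Within one block, noncommutativity has a visible effect. Suppose that
$\tau p\ne p$. Then $\Ext^2(\cO_p,\cO_{\tau p})=k$, and hence there is a
nonsplit extension
\begin{equation}
0\to\cO_{\tau p}\to Z\to\cO_p\to0\,.
\label{ext_ex}
\end{equation}
Both $\Hom(Z,\cO_{\tau p})$ and
$\Ext^2(Z,\cO_{\tau p})=\Hom(\cO_p,Z)^*$ vanish, and so
$$
\Ext^*(Z,\cO_{\tau p})=0\,.
$$
In other words, a $0$-dimensional sheaf can be semiorthogonal to a nonzero
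subsheaf of itself. This never happens on a commutative surface.

\section{Vanishing of first extensions}

\subsection{}

For $X,Y\in\cD$, there is a spectral sequence
\begin{equation}
E_2^{a,b}=\bigoplus_i\Ext^a(\cH^iX,\cH^{i+b}Y)\ \Rightarrow\ \Hom^{a+b}(X,Y)\,.
\label{ss}
\end{equation}
It has three columns, and its only differential goes from the column $a=0$ to
the column $a=2$. The middle column thus survives, an observation that goes
back at least to \cite{KO}. Writing
$$
\cH X=\bigoplus_i\cH^iX
$$
for the sum of all cohomology sheaves, we obtain the following.

\begin{Lemma}\label{l_middle}
If $\Hom^*(X,Y)=0$ then $\Ext^1(\cH X,\cH Y)=0$.
\end{Lemma}

\subsection{}

To pass from sheaves to their subquotients, we use Mukai's lemma \cite{Mukai}
in a form that allows two different objects.

\begin{Lemma}\label{l_mukai}
Let $M'\to M\to M''$ and $N'\to N\to N''$ be exact triangles such that
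$$
\Hom(M',N'')=\Hom^2(M'',N')=\Hom^1(M,N)=0\,.
$$
Then $\Hom^1(M',N')=\Hom^1(M'',N'')=0$.
\end{Lemma}

\begin{proof}
A map $\xi:M'\to N'[1]$ extends to $M$, because $\Hom^2(M'',N')=0$. The
extension becomes zero in $N[1]$, so it factors through a map $M\to N''$. The
latter vanishes on $M'$, whence $\xi=0$. The second statement is dual.
\end{proof}

Suppose, in addition, that both triangles come from the same exact sequence of
sheaves $0\to M'\to M\to M''\to0$. The three-step filtration of $\RHom(M,M)$
then gives exact sequences
\begin{multline}
0\to\Hom(M'',M')\to\End M\\
\to\End M'\oplus\End M''\to\Ext^1(M'',M')\to0
\label{seq0}
\end{multline}
and
\begin{multline}
0\to\Ext^1(M',M'')\to\Ext^2(M',M')\oplus\Ext^2(M'',M'')\\
\to\Ext^2(M,M)\to\Ext^2(M',M'')\to0\,.
\label{seq2}
\end{multline}

\subsection{}

A sheaf $M$ is called \emph{rigid} if $\Ext^1(M,M)=0$.

\begin{Lemma}\label{l_parts}
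Let $M$ and $N$ be sheaves with $\Ext^1(M,N)=0$.
\begin{enumerate}
\item[(i)] We have $\Ext^*(M^t,N^t)=0$ and $\Ext^1(M^f,N^f)=0$. At least one of
$M^t$ and $N^t$ is $0$-dimensional or zero.
\item[(ii)] If $M\subset V$ and $N\subset W$, where $V,W$ are reflexive and the
quotients are $0$-dimensional, then $\Ext^*(V/M,W/N)=0$.
\end{enumerate}
In particular, every rigid sheaf is reflexive.
\end{Lemma}

\begin{proof}
We have $\Hom(M^t,N^f)=0$ and $\Ext^2(M^f,N^t)=\Hom(N^t,\tau M^f)^*=0$. By
Lemma~\ref{l_mukai}, the groups $\Ext^1(M^t,N^t)$ and $\Ext^1(M^f,N^f)$ vanish.
Then \eqref{RR0} reads
$$
\dim\Hom(M^t,N^t)+\dim\Ext^2(M^t,N^t)=-\deg M^t\cdot\deg N^t\le0\,,
$$
so both sides are zero. This proves (i).

For (ii), apply Lemma~\ref{l_mukai} to the triangles $(V/M)[-1]\to M\to V$ and
$(W/N)[-1]\to N\to W$. Its first two hypotheses follow from \eqref{refl}. We
get $\Ext^1(V/M,W/N)=0$, and the other groups vanish by (i).

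If $M=N$ is rigid, (i) and (ii) show in turn that the identity maps of $M^t$
and of $V/M$ are zero.
\end{proof}

\section{Exceptional sheaves}\label{s_exc}

\subsection{}

In this section we prove Theorem~\ref{t1} for decompositions that come from
exceptional collections.

\begin{Theorem}\label{t2}
Every exceptional collection in $\cD$ is a final segment of a standard triple.
\end{Theorem}

We use Gieseker stability, defined by comparing the polynomials $h_M/\rk M$ of
torsion-free sheaves. The usual constructions of the Harder--Narasimhan and
Jordan--H\"older filtrations \cite[Ch.~1]{HL} apply without change,
cf.~\cite{NS}. By Serre duality, for semistable $M$ and $N$ we have
\begin{equation}
\Ext^2(M,N)=0 \quad\text{if}\quad \mu(M)<\mu(N)+3\,.
\label{ext2}
\end{equation}
Let $M'$ be the first step of the Harder--Narasimhan filtration of a rigid
sheaf $M$ and let $M''=M/M'$. Then $\Hom(M',M'')=0$, and $\Ext^2(M'',M')=0$ by
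\eqref{ext2}. So $M'$ and $M''$ are rigid, and the sequences \eqref{seq0} and
\eqref{seq2} are exact. By induction, all Harder--Narasimhan factors of $M$ are
rigid.

\begin{Lemma}\label{l_isotypic}
A rigid semistable sheaf $M$ is a direct sum of copies of one stable
exceptional sheaf.
\end{Lemma}

\begin{proof}
We have $\chi(M,M)>0$. The classes of any two stable factors $F,F'$ of $M$ are
positive multiples of $[M]$, so $\chi(F,F')>0$. By \eqref{ext2} there is a
nonzero map $F\to F'$, which must be an isomorphism. Finally,
$\chi(F,F)=1-\dim\Ext^1(F,F)$ is positive, and so $F$ is exceptional.
\end{proof}

\subsection{}

Suppose that $H$ is a direct sum of $n$ nonzero torsion-free sheaves.
Composition with $\gamma_H$ embeds $\Hom(H,\tau H)$ in $\End H$. The image
contains no nonzero linear combination of the $n$ projectors, since $\gamma$ is
not surjective on any summand. Therefore,
\begin{equation}
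\dim\Ext^2(H,H)\le\dim\End H-n\,.
\label{ineq}
\end{equation}

\begin{Proposition}\label{p_exc}
Every exceptional object of $\cD$ is a shift of a stable reflexive sheaf.
\end{Proposition}

\begin{proof}
Let $X$ be exceptional and let $H=\cH X$. In the spectral sequence \eqref{ss}
for $\Hom^*(X,X)$, the identity is detected in the column $a=0$. It follows
that $H$ is rigid, hence reflexive, and that
$$
\dim\End H-\dim\Ext^2(H,H)=1\,.
$$
By \eqref{ineq}, only one cohomology sheaf $M$ of $X$ is nonzero.

Suppose $M$ is not semistable, and let $M'$ and $M''$ be as above. From
\eqref{seq0} and \eqref{seq2} we find
\begin{align*}
\chi(M'',M')&=1-\dim\End M'-\dim\End M''\,,\\
\chi(M',M'')&=-\dim\Ext^2(M',M')-\dim\Ext^2(M'',M'')\,.
\end{align*}
By \eqref{ineq}, this gives $\chi(M'',M')-\chi(M',M'')\le-1$. But
$\mu(M')\ge\mu(M'')$, so the difference is nonnegative by \eqref{RRa}. Thus $M$
is semistable, and it is stable by Lemma~\ref{l_isotypic}.
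\end{proof}

\subsection{}

For an exceptional sheaf, \eqref{RR} gives $r^2(1-2\Delta)=1$, so that
$\Delta<1/2$. As $P(x)\ge1$ for $x\ge0$, any two exceptional sheaves satisfy
\begin{equation}
\mu(F)\le\mu(G)\ \Rightarrow\ \chi(F,G)>0\ \text{ and }\ \Hom(F,G)\ne0\,,
\label{pos}
\end{equation}
where the second conclusion uses \eqref{ext2}. In particular, two exceptional
sheaves of the same slope map nontrivially to each other, and so they are
isomorphic.

\begin{Lemma}\label{l_pair}
If $(F,G)$ is an exceptional pair of sheaves then $\Ext^i(F,G)=0$ for $i>0$.
\end{Lemma}

\begin{proof}
Since $\chi(G,F)=0$, we have $\mu(F)<\mu(G)$ by \eqref{pos}, and so
$\Ext^2(F,G)=0$. Let $L$ be the cone of $\RHom(F,G)\otimes F\to G$. It is
exceptional, and there is an exact sequence
$$
0\to\cH^{-1}L\to\Hom(F,G)\otimes F\to G\to\cH^0L\to\Ext^1(F,G)\otimes F\to0\,.
$$
Suppose $\Ext^1(F,G)\ne0$. By Proposition~\ref{p_exc}, $\cH^{-1}L=0$ and
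$\cH^0L$ is stable. Its subsheaf $G/(\Hom(F,G)\otimes F)$ is nonzero, and is
either torsion or of slope at least $\mu(G)$. The quotient by this subsheaf has
slope $\mu(F)<\mu(G)$, which contradicts stability.
\end{proof}

\subsection{}

We now use two facts about the commutative plane over $\C$. Every exceptional
bundle on it is a term of a standard triple \cite{GR}. Further, for every
rational number $\mu$ there is an exceptional bundle of slope $\alpha$ and
discriminant $\Delta_\alpha$ such that
\begin{equation}
|\mu-\alpha|<1\,, \quad P(-|\mu-\alpha|)-\Delta_\alpha>\tfrac12\,.
\label{cover}
\end{equation}
This is Dr\'ezet's theorem that the intervals attached to the exceptional
slopes cover the rational numbers, see \cite{Drezet} and also \cite{DLP}.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $F$ be an exceptional sheaf of slope $\mu$ and choose $\alpha$ as in
\eqref{cover}. The action of mutations on $K_0$ depends only on the Euler form.
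Hence some standard triple in $\cD$ contains a sheaf $G$ of slope $\alpha$ and
discriminant $\Delta_\alpha$. If $\mu\le\alpha$, then $\chi(G,F)>0$ by
\eqref{RR} and \eqref{cover}, while $\Ext^2(G,F)=0$ by \eqref{ext2}. There is
thus a nonzero map $G\to F$, and stability forces $\mu=\alpha$. The case
$\mu\ge\alpha$ is symmetric. We conclude that $F\cong G$.

So every exceptional object is a term of a standard triple. Mutating the other
two terms past it, we may make it the last one.

Now let $(F_1,\dots,F_n)$ be an exceptional collection and let $(G_1,G_2,F_n)$
be a standard triple. By Proposition~\ref{p_exc} and Lemma~\ref{l_pair}, the
category $F_n^\perp=\langle G_1,G_2\rangle$ is the derived category of a quiver
with two vertices, parallel arrows and no relations. By the theorem of
Crawley-Boevey \cite{CB}, the collection $(F_1,\dots,F_{n-1})$ in $F_n^\perp$
is a final segment of a pair obtained from $(G_1,G_2)$ by mutations and shifts.
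\end{proof}

\subsection{}

The following statement is what will produce exceptional objects for us.

\begin{Proposition}\label{p_split}
Let $V$ be a sheaf with $\Ext^i(V,V)=0$ for $i>0$. Then $V$ is a direct sum of
exceptional sheaves, and the nonisomorphic ones among them, ordered by slope,
form an exceptional collection.
\end{Proposition}

\begin{proof}
The sheaf $V$ is reflexive. By Lemma~\ref{l_isotypic}, its Harder--Narasimhan
factors are $F_1^{\oplus m_1},\dots,F_n^{\oplus m_n}$, where the $F_i$ are
exceptional. Their slopes $\mu_1>\dots>\mu_n$ are distinct because the $F_i$
are pairwise nonisomorphic. We argue by induction on $n$, and may assume $n>1$.

Since $\Ext^2$ is right exact in both arguments, $\Ext^2(F_1,F_n)=0$. Also
$\Hom(F_1,F_n)=0$, and so
$$
\chi(F_n,\tau F_1)=\chi(F_1,F_n)\le0\,.
$$
By \eqref{pos}, this implies $\mu_1-\mu_n<3$. Hence $\Ext^2(F_i,F_j)=0$ for all
$i$ and $j$.

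Set $V'=F_1^{\oplus m_1}$ and $V''=V/V'$. Then $V''$ is rigid and
$\Ext^2(V'',V'')=0$, so $V''$ is the direct sum of its factors by induction.
From \eqref{seq2} we get $\Ext^*(V',V'')=0$. Thus $(F_n,\dots,F_1)$ is an
exceptional collection. By Lemma~\ref{l_pair} we have $\Ext^1(V'',V')=0$, and
the extension splits.
\end{proof}

\section{The decomposition of a point}

\subsection{}\label{s_types}

Fix a semiorthogonal decomposition $\cD=\langle\cA,\cB\rangle$. Every
$X\in\cD$ has a canonical triangle $B_X\to X\to A_X$ with $B_X\in\cB$ and
$A_X\in\cA$. Let $S$ be a simple $0$-dimensional sheaf and consider
\begin{equation}
B_S\xrightarrow{\,\,u\,\,}S\xrightarrow{\,\,v\,\,}A_S\,.
\label{tri}
\end{equation}
Composition with $u$ and with $v$ gives isomorphisms
\begin{equation}
\Hom^*(B_S,B_S)\cong\Hom^*(B_S,S)\,, \quad
\Hom^*(A_S,A_S)\cong\Hom^*(S,A_S)\,.
\label{adj}
\end{equation}
For example, if $\cB=\langle\cO\rangle$ and $S=\cO_p$ then $B_S=\cO$, while if
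$\cA=\langle\cO\rangle$ then $A_S=\cO[2]$. We will see that this is typical.

Set $M_S=\cH B_S$ and $N_S=\cH A_S$. By Lemma~\ref{l_middle},
\begin{equation}
\Ext^1(M_S,N_{S'})=0
\label{MN}
\end{equation}
for any two simple $0$-dimensional sheaves $S$ and $S'$. The map $\cH^0(u)$ is
either surjective or zero. Accordingly, the cohomology sequence of \eqref{tri}
takes one of the forms
$$
0\to N_S\to M_S\to S\to0\,, \qquad 0\to S\to N_S\to M_S\to0\,.
$$
In both cases $M_S^t$ and $N_S^t$ have the same degree. By \eqref{MN} and
Lemma~\ref{l_parts}(i), this degree is zero, so
\begin{equation}
M_S^t \text{ and } N_S^t \text{ have finite length}\,.
\label{fin}
\end{equation}

\subsection{}

We first dispose of the case in which a point does not decompose.

\begin{Proposition}\label{p_point}
If one of $\cA$, $\cB$ contains a nonzero $0$-dimensional sheaf, then the other
one is zero.
\end{Proposition}

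\begin{proof}
By \cite{BoKa}, we also have a decomposition
$\cD=\langle\cB,\tau^{-1}\cA\rangle$. So we may assume that the sheaf in
question, call it $Z$, lies in $\cA$.

Let $B\in\cB$ and $M=\cH B$. Then $\Ext^1(M,Z)=0$, and Lemma~\ref{l_parts}(i)
gives $\Ext^*(M^t,Z)=0$. Since $\Ext^2(M^f,Z)=0$ by Serre duality, we get
$\Ext^2(M,Z)=0$. The spectral sequence \eqref{ss} for $\Hom^*(B,Z)=0$ then has
no differentials, and so $\Ext^*(M,Z)=0$. In particular, $\rk M=0$.

Together with \eqref{fin}, this shows that $B_S$ and $A_S$ have cohomology of
finite length for every simple $0$-dimensional $S$. The same then holds for
$B_X$ and $A_X$ whenever $X$ is a sheaf of finite length.

Let $X$ be a cohomology sheaf of some $B_S$. By Lemmas~\ref{l_middle} and
\ref{l_parts}(i), we have $\Ext^*(X,\cH A_X)=0$. Hence
$\End A_X=\Hom(X,A_X)=0$, which means that $X\in\cB$. The classes of $X$ and
$Z$ are both multiples of the class of a point, and
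$K_0(\cD)=K_0(\cA)\oplus K_0(\cB)$. It follows that $X=0$.

We have shown that every simple $0$-dimensional sheaf lies in $\cA$. The top
cohomology sheaf of a nonzero object of $\cB$ would have such a quotient by
Section~\ref{s_gamma}, contrary to semiorthogonality. Thus $\cB=0$.
\end{proof}

\subsection{}\label{s_generic}

To deal with sheaves such as \eqref{ext_ex}, we need a generic point of $E$.
Let $K$ be an algebraic closure of $k(t)$ and let
$\cD_K=D^b(\qgr R\otimes K)$. The objects obtained from $\cA$ and $\cB$ by
extension of scalars generate semiorthogonal subcategories $\cA_K$ and $\cB_K$.
Together these generate $\cO$, $\cO(1)$ and $\cO(2)$, and so
$$
\cD_K=\langle\cA_K,\cB_K\rangle\,.
$$
Everything said so far applies over $K$. For $p\in E(K)$, we abbreviate the
subscript $\cO_p$ to $p$.

\begin{Proposition}\label{p_generic}
Let $p\in E(K)\setminus E(k)$. Then at least one of the complexes $B_p$, $A_p$
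has reflexive, possibly zero, cohomology sheaves.
\end{Proposition}

\begin{proof}
We sort the points $q\in E(K)$ into three types, and attach to each point a
pair $(Z_q,Z'_q)$ of sheaves of finite length.

(a) The map $M_q\to\cO_q$ is nonzero on $M_q^t$. We set $Z_q=M_q^t$ and
$Z_q'=N_q^t$, so that
\begin{equation}
0\to Z_q'\to Z_q\to\cO_q\to0\,.
\label{Za}
\end{equation}
Here $M_q^f\cong N_q^f$. This sheaf is rigid by \eqref{MN} and
Lemma~\ref{l_parts}(i), hence reflexive.

(b) The map $M_q\to\cO_q$ is zero. We again set $Z_q=M_q^t$ and $Z_q'=N_q^t$.
As before, $M_q^f\cong N_q^f$ is reflexive, but now
\begin{equation}
0\to\cO_q\to Z_q'\to Z_q\to0\,.
\label{Zb}
\end{equation}

(c) The map $M_q\to\cO_q$ is nonzero but vanishes on $M_q^t$. Then
$M_q^t=N_q^t$, and this sheaf is zero by Lemma~\ref{l_parts}(i). We choose a
reflexive sheaf $V_q\supset M_q\supset N_q$ with $V_q/M_q$ of finite length,
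and set $Z_q=V_q/M_q$ and $Z_q'=V_q/N_q$. These also fit into \eqref{Zb}.

By \eqref{MN} and Lemma~\ref{l_parts},
\begin{equation}
\Hom(Z_q,Z'_{q'})=0 \quad\text{if $q$ and $q'$ have the same type}\,.
\label{ZZ}
\end{equation}

We claim that all points of the $\tau$-orbit of $p$ have the same type. The
group $\Aut(K/k)$ acts on $\qgr R\otimes K$ by semilinear exact
autoequivalences. They preserve $\cA_K$, $\cB_K$ and Hilbert polynomials, and
hence they preserve the types. Let $C$ be the component of $E$ that contains
$p$. The points of $C(K)\setminus C(k)$ are the $k$-embeddings of the function
field of $C$ in $K$. Since $K$ is algebraic over the image of any such
embedding, $\Aut(K/k)$ permutes them transitively. The functor $\tau$ is
defined over $k$, so it preserves $C(K)\setminus C(k)$ by Lemma~\ref{l_comp}.
This proves the claim.

By \eqref{Za} or \eqref{Zb}, the sheaves $Z_p$ and $Z_p'$ have isomorphic
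blocks outside the orbit of $p$, and these blocks vanish by \eqref{ZZ}. So all
composition factors of $Z_p$ and $Z_p'$ belong to this orbit.

Suppose $p$ has type (a) and $Z_p'\ne0$. Choose a simple subsheaf
$\cO_q\subset Z_p'$. Then $q$ has type (a) too, and the composition
$$
Z_q\twoheadrightarrow\cO_q\hookrightarrow Z_p'
$$
contradicts \eqref{ZZ}. Thus $Z_p'=0$, and $N_p$ is reflexive.

Suppose $p$ has type (b) or (c) and $Z_p\ne0$. Choose a simple quotient $\cO_q$
of $Z_p$. The composition
$$
Z_p\twoheadrightarrow\cO_q\hookrightarrow Z_q'
$$
again contradicts \eqref{ZZ}. Thus $Z_p=0$, and $M_p$ is reflexive.
\end{proof}

\subsection{}

The next step is where a complex is restricted to the cubic. It works for any
point, including the singular points of $E$.

\begin{Proposition}\label{p_sheaf}
If the cohomology sheaves of $B_p$ are reflexive, then $B_p$ is a sheaf. If
those of $A_p$ are reflexive, then $A_p[-2]$ is a sheaf.
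\end{Proposition}

\begin{proof}
Let $X$ be the complex in question and set $H^j=\cH^jX$. Define $X_E$ by the
triangle
$$
\tau X\xrightarrow{\,\,\gamma\,\,}X\xrightarrow{\,\,\iota\,\,}X_E
\xrightarrow{\,\,\partial\,\,}\tau X[1]\,.
$$
Its cohomology sheaves are $\overline{H}{}^j=H^j/H^jg$, and $\iota$ induces the
quotient maps. The sequence $0\to\tau H^j\to H^j\to\overline{H}{}^j\to0$ and
\eqref{refl} show that
\begin{equation}
\Hom(\cO_q,\overline{H}{}^j)=0 \quad\text{for all points } q\,.
\label{nopts}
\end{equation}

Fix an integer $i$. We have
$\Ext^2(H^j,\overline{H}{}^l)=\Hom(\overline{H}{}^l,\tau H^j)^*=0$ for all $j$
and $l$, so the spectral sequence \eqref{ss} for $\Hom^*(X,X_E)$ has no
differentials. Therefore, there is a map
$$
\phi:X\to X_E
$$
that induces the quotient map on $H^i$ and zero on all other $H^j$. We will
lift it to an endomorphism of $X$ without changing its effect on cohomology.

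The obstruction to a lift is $\partial\phi:X\to\tau X[1]$. By Serre duality,
$\Hom^*(A_p,\tau B_p)=0$. If $X=B_p$, it follows that $\partial\phi$ factors
through $u:B_p\to\cO_p$. If $X=A_p$, it follows that $\partial\phi$ factors
through $\tau v[1]:\cO_{\tau p}[1]\to\tau A_p[1]$. In either case,
$\partial\phi$ is a composition
$$
X\xrightarrow{\,\,s\,\,}Y\xrightarrow{\,\,w\,\,}\tau X[1]\,,
$$
where $Y$ is a shift of some $\cO_q$. By \eqref{gw}, we can write
$w=\partial w'$ with $w':Y\to X_E$, and $w'$ is zero on cohomology by
\eqref{nopts}. Now $\partial(\phi-w's)=0$, so that
$$
\phi-w's=\iota f\,, \quad f\in\End X\,.
$$
By construction, $f$ induces the identity on $\overline{H}{}^i$ and maps $H^j$
into $H^jg$ for $j\ne i$.

Let $X=B_p$ and $i\ne0$. By \eqref{refl}, we have
$\Hom(X,\cO_p)=\Hom(H^0,\cO_p)$. Every map $H^0\to\cO_p$ kills $H^0g$, and
hence $uf=0$.

Let $X=A_p$ and $i\ne-2$. By \eqref{refl}, we have
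$\Hom(\cO_p,X)=\Ext^2(\cO_p,H^{-2})$. The action of $f$ on $H^{-2}$ factors
through $\gamma:\tau H^{-2}\to H^{-2}$, and hence $fv=0$ by \eqref{gw}.

In both cases, \eqref{adj} gives $f=0$. Then $\overline{H}{}^i=0$ and, since
$H^i$ is torsion-free, $H^i=0$.
\end{proof}

\subsection{}\label{s_end}

\begin{proof}[Proof of Theorem~\ref{t1}]
Consider first a decomposition $\cD=\langle\cA,\cB\rangle$. Extend scalars to
$K$ and choose $p\in E(K)\setminus E(k)$. By Propositions~\ref{p_generic} and
\ref{p_sheaf}, there is a reflexive sheaf $V$, possibly zero, such that
$$
B_p=V \quad\text{or}\quad A_p=V[2]\,.
$$
In both cases, \eqref{adj} and \eqref{refl} give $\Ext^i(V,V)=0$ for $i>0$. By
Proposition~\ref{p_split}, the indecomposable summands of $V$ form an
exceptional collection. Let $\cF$ be the admissible subcategory that they
generate.

If $B_p=V$, then $\cF\subset\cB_K$ and we can write
$\cD_K=\langle\cA_K,\cF,\cB'\rangle$. The triangle \eqref{tri} shows that
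$\cO_p\in\langle\cA_K,\cF\rangle$, so $\cB'=0$ by Proposition~\ref{p_point}.
Thus $\cB_K=\cF$. If $A_p=V[2]$, we write
$\cD_K=\langle\cA',\cF,\cB_K\rangle$ and find in the same way that
$\cA_K=\cF$.

By Theorem~\ref{t2}, the collection that generates $\cF$ is a final segment of
a standard triple. Mutating the remaining terms past it, we can also make it an
initial segment. So there are a standard triple $(F_1,F_2,F_3)$ and an integer
$m$ such that $\cA_K$ is generated by the $F_i$ with $i\le m$, and $\cB_K$ by
the $F_i$ with $i>m$.

Standard triples are defined over $k$, and $\Hom^*$ commutes with extension of
scalars. Over $k$ we therefore have $F_i\in\cB^\perp=\cA$ for $i\le m$ and
$F_i\in{}^\perp\cA=\cB$ for $i>m$. Since the triple is full, these objects
generate $\cA$ and $\cB$, respectively.

We have proved that every admissible subcategory of $\cD$ is generated by an
exceptional collection. In particular, a nonzero one has a nonzero Grothendieck
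group. Finally, the components of an arbitrary semiorthogonal decomposition of
$\cD$ are admissible \cite{BoKa}. Their exceptional collections together form a
full exceptional collection, which is a standard triple by Theorem~\ref{t2}.
\end{proof}

Remark. It follows that every exceptional collection of length three in $\cD$
is full, that the braid group and the shifts act transitively on such
collections, and that every semiorthogonal decomposition can be refined to one
with three components equivalent to $D^b(k)$. Since the algebra $\End(\cO\oplus
\cO(1)\oplus\cO(2))$ is derived equivalent to $\qgr R$, the same statements
hold for the quiver \eqref{quiver} with $a=b=3$ and the relations of $R$.

\end{document}
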